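# Lévy's modulus of continuity for the scaling limit of three-dimensional loop-erased random walk

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $S$ be simple random walk on $\mathbb Z^3$, and let $B(x,r)$ denote the open Euclidean ball. Let $\gamma=\gamma_N$ be the loop erasure of $S$, started at $0$ and stopped on leaving $D=B(0,N)\cap\mathbb Z^3$. With $\beta\in(1,5/3]$ the growth exponent, put
$$q=\frac{\beta}{\beta-1},\qquad \tau_R=\min\{j:|\gamma(j)|\ge R\},\qquad \eta_N(t)=N^{-1}\gamma(N^\beta t).$$
Curves are interpolated linearly and held constant after they end. Let $\eta$ be the scaling limit of $\eta_N$, and set
$$\operatorname{osc}_\eta(\delta)=\sup_{|s-t|\le\delta}|\eta(s)-\eta(t)|.$$

**Previous results.**

- Kozma [K] constructed the limit as a set, and Li and Shiraishi [LS3] constructed it as a parametrized curve. Hernández-Torres, Li and Shiraishi [HLS] removed the restriction to dyadic scales and identified the parametrization with Minkowski content.
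- Li and Shiraishi [LS2], the source paper, proved that $\eta$ is $h$-Hölder for every $h<1/\beta$ but not for $h=1/\beta$.
- Shiraishi [S1], combined with [LS1], gives $P(\tau_R\le (R/u)^\beta)\le C_\varepsilon\exp(-c_\varepsilon u^{1-\varepsilon})$.
- In the plane, Holden and Yuan [HY] found the optimal modulus of continuity and the law of the iterated logarithm for SLE, up to constants. Their gauge functions suggested those below.

I know of no three-dimensional result that identifies the logarithmic correction, even up to constants. The literature is quoted from memory.

**Theorem.** There is a constant $\kappa\in(0,\infty)$ with the following properties.

**(a) Exact modulus of continuity.** Almost surely,
$$\lim_{\delta\downarrow0}\frac{\operatorname{osc}_\eta(\delta)}{\delta^{1/\beta}(\log(1/\delta))^{1-1/\beta}}=\kappa^{-1/q}.$$

**(b) Law of the iterated logarithm.** Almost surely,
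$$\limsup_{t\downarrow0}\frac{|\eta(t)|}{t^{1/\beta}(\log\log(1/t))^{1-1/\beta}}=\kappa^{-1/q}.$$

**(c) Sharp lower tail.** For $\varepsilon>0$, $u\ge u_0(\varepsilon)$, $R\ge R_0(u,\varepsilon)$ and $N\ge20R$,
$$e^{-(\kappa+\varepsilon)u^q}\le P\big(\tau_R\le (R/u)^\beta\big)\le e^{-(\kappa-\varepsilon)u^q}.$$

Part (a) contains both assertions of [LS2]. It covers the whole curve, including its endpoints, and gives a true limit. The constants in (a) and (b) coincide, as they do for Brownian motion. I do not compute $\kappa$ numerically.

**Method.** We compare fast pieces of $\gamma$, from above and below, with one partition function of slab crossings, losing only polynomial factors. Submultiplicativity then produces $\kappa$, and a local insertion argument produces fast pieces. These two steps are inspired by Hammersley's subadditivity arguments and Kesten's pattern theorem for self-avoiding walk.

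## 2. Tools

Constants $c,C$ are positive, absolute, and may change from line to line. We fix a sufficiently large absolute constant $s_0$. The number of steps of a path $\pi$ is $|\pi|$.

### 2.1 Quoted results

**(A1)** As $N\to\infty$, $\eta_N\to\eta$ in law for the uniform norm. See [LS3] for $N=2^n$ and [HLS] for real $N$.

**(A2)** We have $E|\gamma_N|\le CN^\beta$ for $N=2^n$. For $R\ge2$, $N\ge8R$ and $t\ge1$,
$$P(\tau_R/R^\beta\notin[1/t,t])\le Ce^{-c\sqrt t}.$$
See [S1, LS1], as recorded in [LS2, §2.5.3].

**(A3)** Stop an infinite loop-erased walk and an independent simple random walk, both started at $0$, on leaving $B(0,s)$. The probability that the latter avoids the former at all positive times is at most $Cs^{\beta-2}$. See [S1, §6] and [LS1, Corollary 1.3].

**(A4)** Almost surely, the trace of $\eta$ has Hausdorff dimension $\beta$ [S2] and meets the unit sphere in a single point [SS].

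**(A5)** De Bruijn's Tauberian theorem [BGT, Theorem 4.12.9]: if $\xi\ge0$ and $-\log Ee^{-u^\beta\xi}\sim\vartheta u$ as $u\to\infty$, with $0<\vartheta<\infty$, then
$$-\log P(\xi\le u^{-\beta})\sim(\beta-1)(\vartheta/\beta)^q u^q.$$

We also use standard random walk facts [LL]: the Harnack inequality, gambler's ruin, $G(0,x)=3/(2\pi|x|)+O(|x|^{-3})$, and the bound $CL$ for the capacity of a ball of radius $L$. For $L\ge s_0$, a walk started outside $B(z,2L)$ avoids $B(z,L+1)$ forever with probability at least $c$.

### 2.2 Path weights

Give a path $\pi$ the weight $6^{-|\pi|}$. Let $G_U$ be the Green function of the walk killed on leaving $U\subset\mathbb Z^3$. For $x,y\notin U$, let $H_U(x,y)$ be the total weight of paths from $x$ to $y$ with at least one step and all interior vertices in $U$.

For $V=\{v_1,\dots,v_n\}\subset U$, put
$$F_U(V)=\det\big(G_U(v,v')\big)_{v,v'\in V}=\prod_{i=1}^nG_{U\setminus\{v_1,\dots,v_{i-1}\}}(v_i,v_i).$$
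We omit the subscript when $U=\mathbb Z^3$. The quantity $F_U(V)$ increases with $U$, and for disjoint $V,V'$,
$$F_U(V\cup V')=F_U(V)F_{U\setminus V}(V').\tag{1}$$

Lawler's formula [LL, Chapter 9] says that, for $x\ne y$, the paths counted by $H_U(x,y)$ whose loop erasure is $\lambda$ have total weight
$$\mu_U(\lambda)=6^{-|\lambda|}F_U(\lambda^\circ),$$
where $\lambda^\circ$ is the set of interior vertices. In particular, $P(\gamma=\lambda)=G_D(0,0)\mu_{D\setminus\{0\}}(\lambda)$. Together with (1), this has three consequences.

*Markov property.* Given an initial piece of $\gamma$, or both an initial and a terminal piece, the remaining piece has law proportional to $\mu_U$. Here $U$ is $D$ minus the given pieces.

*Upper bound.* Let $\omega_1,\dots,\omega_k\subset U$ be disjoint simple paths, with $\omega_i$ running from $x_i$ to $y_i$. The $\mu_U$-mass of simple paths from $a$ to $b$ that traverse them in this order is at most
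$$\prod_{i=1}^k6^{-|\omega_i|}F(\omega_i)\prod_{i=0}^kH_{U\setminus\bigcup_j\omega_j}(y_i,x_{i+1}),\qquad y_0=a,\quad x_{k+1}=b.\tag{2}$$

*Lower bound.* Let $\omega\subset U$ be a simple path from $x$ to $y$, and let $U_1,U_2\subset U\setminus\omega$ be disjoint. The paths $\alpha\oplus\omega\oplus\alpha'$ from $a$ to $b$ with $\alpha^\circ\subset U_1$ and $(\alpha')^\circ\subset U_2$ have $\mu_U$-mass at least
$$6^{-|\omega|}F_U(\omega)H_{U_1}(a,x)H_{U_2}(y,b).\tag{3}$$

To obtain (2) and (3), factor out the prescribed paths using (1), apply monotonicity in the domain, and sum over the connecting paths.

## 3. Three random walk lemmas

For $v\in V$, let $\operatorname{es}_V(v)$ be the probability that the walk from $v$ never returns to $V$.

**Lemma 1.** If $L\ge s_0$, $V\subset B(z,L)$ and $U\supset B(z,4L)\cap\mathbb Z^3$, then $F_U(V)\ge cF(V)$.

*Proof.* Consider the $V\times V$ matrices $K=H_{\mathbb Z^3\setminus V}$ and $K'=H_{U\setminus V}$. Since $G|_{V\times V}=\sum_{k\ge0}K^k$, we have $\log F(V)=\sum_{k\ge1}\operatorname{tr}(K^k)/k$, and similarly for $F_U$ and $K'$. Entrywise $0\le K'\le K$, so telescoping gives
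$$\operatorname{tr}K^k-\operatorname{tr}K'^k\le k\operatorname{tr}\big((K-K')K^{k-1}\big).$$
Hence
$$\log\frac{F(V)}{F_U(V)}\le\sum_{v,v'\in V}(K-K')(v,v')\,G(v',v).$$

A path counted by $K-K'$ leaves $B(z,4L)$. Cutting it at its first and last visits outside $B(z,2L)$ gives
$$(K-K')(v,v')\le CL^{-1}\operatorname{es}_V(v)\operatorname{es}_V(v').$$
Now use $\sum_{v'}G(v,v')\operatorname{es}_V(v')=1$ and $\sum_v\operatorname{es}_V(v)\le CL$. ∎

For $s\ge0$, let $\sigma$ be the first time that $|S-x|>s-1$. Define
$$\nu_x(p)=P^x(S[1,\sigma]\subset U,\ S_\sigma=p),\qquad e_s^U(x)=\sum_p\nu_x(p).$$
Thus $e_0^U=1$. The number $e_s^U(x)$ increases with $U$ and depends only on $U\cap\overline B(x,s)$.

An *entrance ball* for $x$, relative to $U$ and $s$, is an open ball $O$ of radius $10s$ with $x\in\partial O$ and $O\cap\mathbb Z^3\subset U$. The next lemma is a variant of [SS, Claim 3.4].

**Lemma 2.** If $s\ge s_0$ and $O$ is an entrance ball for $x$, then
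$$\nu_x\{p:B(p,s/20)\subset O\}\ge e_s^U(x)/21.$$

*Proof.* Take $x=0$, and let $10sn$ be the centre of $O$. Write $t=n\cdot w/s$. The polynomial
$$g(w)=t+t^2-\frac{|w|^2}{3s^2}$$
is discrete harmonic, and $g(0)=0$.

For $|w|\le s$ we have $t+t^2\le2\max(t,0)$. If also $w\notin O$, then $t\le|w|^2/(20s^2)$, so $g(w)\le0$. Stop the walk at $\sigma$ or at its first positive time outside $U$, whichever comes first. Optional stopping gives $\sum_p\nu_x(p)g(p)\ge0$.

On the support of $\nu_x$ we have $g\le2$, and $g\le-1/10$ wherever $t<1/10$. Therefore $\nu_x\{t\ge1/10\}\ge e_s^U(x)/21$. At such a point, $|p-10sn|^2\le99s^2<(10s-s/20)^2$. ∎

**Lemma 3.** Let $x,x'\notin U$, $d=|x-x'|>0$ and $0\le s,s'\le d/3$. Put $e=e_s^U(x)e_{s'}^U(x')$.

(i) We have $H_U(x,x')\le Ce/d$. For $L\ge4d$, the paths leaving $B(x,L)$ contribute at most $Ce/L$.

(ii) Suppose $s=s'\ge s_0$, and suppose there is a *corridor*, meaning an open convex set $\mathcal C$ of diameter at most $L$ such that:

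- $\mathcal C$ contains a ball of radius $L/100$ and entrance balls for $x$ and $x'$;
- every lattice point of $\mathcal C$ at distance more than $1$ from $\partial\mathcal C$ belongs to $U$.

Then $H_U(x,x')\ge(s/L)^C\,e/s$.

*Proof.* Cut a path when its distance from $x$ first exceeds $s-1$, and when its distance from $x'$ last exceeds $s'-1$. The two end pieces have total weight at most $e$. The middle piece has total weight at most $C/d$, or $C/L$ if it must leave $B(x,L)$. This proves (i).

In (ii), the same decomposition gives
$$H_U(x,x')=\sum_{p,p'}\nu_x(p)G_U(p,p')\nu_{x'}(p').$$
By Lemma 2, it suffices to prove $G_U(p,p')\ge(s/L)^C/s$ when $p,p'\in\mathcal C$ are at distance at least $s/20$ from $\partial\mathcal C$.

Let $o$ be the centre of the ball of radius $L/100$. By convexity, $(1-t)p+to$ is at distance at least $(1-t)s/20+tL/100$ from $\partial\mathcal C$, and likewise for $p'$. The broken line through $p,o,p'$ therefore carries a Harnack chain in $U$ of $O(\log(L/s))$ balls. The walk from $p$ thus reaches $B(p',s/100)$ within $U$ with probability at least $(s/L)^C$. On that ball, $G_U(\cdot,p')\ge c/s$. ∎

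## 4. Bridges

Throughout this section, $\rho\ge s_0$ and $M=R/\rho\ge1000$.

A *label* is a pair $(z,v)$ with $z\in\mathbb R^3$ and $|v|=1$. A *bridge* with this label is a simple path $\omega\subset B(z,3R)$, from $x$ to $y$, such that
$$|x-z|\le\rho,\qquad v\cdot(x-z)\le0,\qquad v\cdot(y-z)\ge R,$$
and $0<v\cdot(w-z)<R$ at every interior vertex $w$. A bridge avoids both open half-spaces $\{v\cdot(w-x)<0\}$ and $\{v\cdot(w-y)>0\}$.

For nonincreasing $f:[0,\infty)\to[0,1]$, define
$$W(\omega)=\rho^{-1}6^{-|\omega|}F(\omega)\,e_\rho^{\mathbb Z^3\setminus\omega}(x)\,e_\rho^{\mathbb Z^3\setminus\omega}(y),$$
$$Z(f)=\sup_{(z,v)}\ \sum_{\omega\text{ with label }(z,v)}W(\omega)f(|\omega|),\qquad Z_T=Z(\mathbf 1_{[0,T]}).$$
These quantities depend on $\rho$ and $R$, but not on $N$.

The sum attached to a label is invariant under lattice translations and signed coordinate permutations $g$. For any unit vector $n$, the average of $(gv\cdot n)^2$ over such $g$ is $1/3$. We may therefore *reposition* any label, without changing its sum, so that $v\cdot n\ge1/2$ and $z$ is within distance $1$ of a prescribed point.

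**Lemma 4 (extraction).** There is a set $\mathcal L$ of labels with the following properties.

(i) Any ball of radius $L\ge\rho$ contains the point $z$ of at most $CM^2(L/\rho)^3$ labels in $\mathcal L$.

(ii) A simple path, stopped on first reaching distance $R+3\rho$ from its start, contains a bridge with label in $\mathcal L$.

*Proof.* Let $v$ range over a $1/(2M)$-net of the unit sphere with at most $CM^2$ points. For each $v$, let $z$ range over a rotated copy of $\rho\mathbb Z^3$ with one axis parallel to $v$. This gives (i).

Given the stopped path $\lambda$, choose $v$ in the net along which its displacement is at least $R+2\rho$. Let $h$ be the least multiple of $\rho$ with $h\ge v\cdot\lambda(0)$. Let $y$ be the first vertex with $v\cdot y\ge h+R$, and let $x$ be the last earlier vertex with $v\cdot x\le h$. Some grid point $z$ with $v\cdot z=h$ satisfies $|x-z|\le1+\rho/\sqrt2\le\rho$. The subpath from $x$ to $y$ lies in $B(z,3R)$ and is the required bridge. ∎

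Write $\omega\sqsubset\gamma$ if $\omega$ is a subpath of $\gamma$.

**Lemma 5 (upper bounds).** For a bridge $\omega\subset\{3\rho\le|w|\le N-2\rho\}$,
$$P(\omega\sqsubset\gamma)\le C\rho W(\omega)\max_{|p-x|\le\rho}G_D(0,p)\le CW(\omega).\tag{4}$$
For $T>0$, integers $k\ge1$, and $N\ge2k(R+8\rho)$,
$$Ee^{-\tau_{k(R+8\rho)}/T}\le\big(M^CZ(e^{-\,\cdot\,/T})\big)^k,\tag{5}$$
$$P(\tau_{R+8\rho}\le T)\le M^CZ_T.\tag{6}$$

*Proof.* For (4), apply (2). Cut the connection from $0$ to $x$ at scale $\rho$ around $x$, as in Lemma 3. The connection from $y$ to $D^c$ has total weight at most $e_\rho^{\mathbb Z^3\setminus\omega}(y)$.

For (5), set $y_0=0$ and proceed inductively. Follow $\gamma$ from $y_{i-1}$ until it first reaches distance $R+7\rho$ from that point. Keep the portion starting at its last visit to $\overline B(y_{i-1},4\rho)$. By Lemma 4, this portion contains a bridge $\omega_i$, from $x_i$ to $y_i$, with label in $\mathcal L$.

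The bridges $\omega_1,\dots,\omega_k$ are disjoint and occur in order before time $\tau_{k(R+8\rho)}$. They satisfy
$$3\rho\le|x_i-y_{i-1}|\le R+8\rho.$$
By (2) and Lemma 3(i), any specified sequence of this kind occurs with probability at most $C^k\prod_iW(\omega_i)$. Given $\omega_{i-1}$, there are at most $CM^5$ possible labels for $\omega_i$. Summing with the factors $e^{-|\omega_i|/T}$ proves (5). Taking $k=1$ and the factor $\mathbf 1_{\{|\omega_1|\le T\}}$ proves (6). ∎

**Lemma 6 (insertion near the origin).** For $N\ge20R$,
$$E\big[f(\tau_R-\tau_{200\rho})\mid\gamma[0,\tau_\rho]\big]\ge M^{-C}Z(f).$$

*Proof.* Let $\gamma^-=\gamma[0,\tau_\rho]$ end at $a$. Put $n=a/|a|$ and $U=D\setminus\gamma^-$. The rest of $\gamma$ has law proportional to $\mu_U$, with normalizing constant at most $e_\rho^U(a)$.

Reposition an arbitrary label so that $v\cdot n\ge1/2$ and $|z-a-100\rho n|\le1$. A bridge $\omega$ with this label has $v\cdot(x-a)\ge48\rho$, and lies in $B(0,4R)\setminus B(0,48\rho)$. By (1) and two applications of Lemma 1,
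$$F_U(\omega)=F_D(\omega)\frac{F_{D\setminus\omega}(\gamma^-)}{F_D(\gamma^-)}\ge cF(\omega).$$

Let $U_1$ and $U_2$ be the parts of $U\setminus\omega$ inside and outside $B(0,200\rho)$. The set
$$B(0,200\rho)\cap\{n\cdot(w-a)>0\}\cap\{v\cdot(w-x)<0\}$$
is a corridor for $a,x$ in $U_1$, with $s=\rho$ and $L=400\rho$. Its entrance balls are centred at $a+10\rho n$ and $x-10\rho v$. Hence
$$H_{U_1}(a,x)\ge c\rho^{-1}e_\rho^U(a)\,e_\rho^{\mathbb Z^3\setminus\omega}(x).$$

At $y$, apply Lemma 2 to reach depth $\rho/20$ in the half-space $\{v\cdot(w-y)>0\}$. By gambler's ruin, the walk then reaches depth $8R$ within this half-space with probability at least $c/M$. From there it avoids $B(0,4R)$ forever with probability at least $c$. Thus
$$\sum_{b\notin D}H_{U_2}(y,b)\ge cM^{-1}e_\rho^{\mathbb Z^3\setminus\omega}(y).$$

By (3), the resulting continuations through $\omega$ have conditional probability at least $cW(\omega)/M$. Each satisfies $\tau_R-\tau_{200\rho}\le|\omega|$.

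Different bridges with this label give disjoint events. Indeed, $y$ is the first vertex with $v\cdot(w-z)\ge R$, and $x$ is the last earlier vertex with $v\cdot(w-z)\le0$. Sum over $\omega$ and take the supremum over labels. ∎

Now let $\mathsf B=\overline B(o,r)$, where $o\in\mathbb Z^3$, $r\ge R$ and $3r\le|o|\le N-3r$. If $\gamma$ hits $\mathsf B$, let $a$ and $b$ be its first and last vertices in $\mathsf B$. Cutting there gives
$$\gamma=\gamma^-\oplus\gamma^0\oplus\gamma^+.$$

**Lemma 7 (a ball in the bulk).** Condition on $\gamma^-$ and $\gamma^+$, and suppose $d=|a-b|>0$.

(i) The probability that $\gamma^0$ hits $B(o,r/2)$ is at most $Cd/r$.

(ii) For a bridge $\omega\subset B(o,r/2)$, the probability that $\omega\sqsubset\gamma^0$ is at most $CW(\omega)$.

(iii) If $d\ge1000R$, then with probability at least $(\rho/r)^CZ_T$, the path $\gamma^0$ stays in $B(o,2r)$ and contains a bridge of length at most $T$.

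*Proof.* The conditional law is $\mu_U/H_U(a,b)$, where $U=D\setminus(\gamma^-\cup\gamma^+)$. The set $U$ contains every lattice point of $\mathsf B$ except $a$ and $b$, and these two are within distance $1$ of $\partial\mathsf B$.

Put $s=d/40$ if $d\ge40s_0$, and $s=0$ otherwise. Then
$$H_U(a,b)\ge c\,e_s^U(a)e_s^U(b)/d.\tag{7}$$
In the first case, use the corridor $B(o,r)\cap B(a,2d)$, with entrance balls pointing from $a$ and $b$ towards $o$. In the second case, a shortest lattice path from $a$ to $b$ has bounded length. It can be kept in $\mathsf B$ by making all coordinate moves towards $o$ first.

Assertion (i) is trivial if $d>r/12$. Otherwise it follows from (7) and Lemma 3(i) with $L=r/3$.

For (ii), formula (2) and Lemma 3(i) bound the relevant mass by
$$C\rho W(\omega)\,e_s^U(a)e_s^U(b)/r^2.$$
Divide by (7) and use $\rho d\le2r^2$.

For (iii), choose a point $o'$ within distance $d/20$ of $(a+b)/2$ such that $B(o',d/20)\subset\mathsf B$. Reposition an arbitrary label so that $v\cdot(b-a)\ge d/2$ and $|z-o'|\le1$. Since $B(z,12R)\cap\mathbb Z^3\subset U$, every bridge with this label has $F_U(\omega)\ge cF(\omega)$. It also satisfies
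$$v\cdot(x-a)\ge d/6,\qquad v\cdot(b-y)\ge d/6.$$

Split $(U\setminus\omega)\cap B(o,2r)$ into $U_1$, where $v\cdot(w-z)<R/2$, and the remainder $U_2$. With $s=\rho$ and $L=4d$, the sets
$$B(o,r)\cap B(a,2d)\cap\{v\cdot(w-x)<0\},$$
$$B(o,r)\cap B(b,2d)\cap\{v\cdot(w-y)>0\}$$
are corridors for $a,x$ in $U_1$ and for $y,b$ in $U_2$. They contain the inward balls of radius $d/12$ touching $a$ and $b$, respectively, and the entrance balls centred at $x-10\rho v$ and $y+10\rho v$.

By (3) and Lemma 3(ii), the resulting paths through $\omega$ have mass at least
$$(\rho/r)^C\rho^{-1}W(\omega)\,e_\rho^U(a)e_\rho^U(b).$$
On the other hand, $H_U(a,b)\le C\rho^{-1}e_\rho^U(a)e_\rho^U(b)$. As in Lemma 6, different bridges give disjoint events. Sum over those with $|\omega|\le T$ and take the supremum over labels. ∎

## 5. The constant $\kappa$

We first show that a fast crossing of $m$ boxes has probability at least $e^{-Cm}$. Tube events also appear in [LS2], with a lower bound of order $e^{-Cm^2}$. The one-point decomposition below follows an idea of Barlow and Masson [BM].

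**Lemma 8.** For integers $m\ge1$ and $\ell\ge s_0$, and $N\ge8m\ell$,
$$P(\tau_{m\ell}\le Cm\ell^\beta)\ge e^{-Cm}.$$

*Proof.* Let $V=\{w\in\mathbb Z^3:|w_1|<2m\ell,\ |w_2|,|w_3|<\ell\}$. Let $\sigma$ be the exit time of $S$ from $V$, and let $\Gamma$ be the loop erasure of $S[0,\sigma]$. Define $\chi>0$ by $\cosh\chi=3-2\cos(\pi/2\ell)$, so that $\chi\asymp1/\ell$. The function
$$h(w)=\cosh(\chi w_1)\cos\frac{\pi w_2}{2\ell}\cos\frac{\pi w_3}{2\ell}$$
is discrete harmonic. Thus $dQ=h(S_\sigma)\,dP$ defines a probability measure with density at most $e^{Cm}$. Under $Q$, the walk exits through one of the two ends of the tube.

Separation of variables in the infinite tube gives
$$G_V(0,z)\le\frac3{\ell^2}\sum_{j\in\{1,\dots,2\ell-1\}^2}\frac{e^{-\chi_j|z_1|}}{\sinh\chi_j},\qquad \cosh\chi_j=3-\cos\frac{\pi j_1}{2\ell}-\cos\frac{\pi j_2}{2\ell}.$$
Here $\chi_j\ge\chi$ and $\chi_j\ge c|j|/\ell$. Use this bound when $|z_1|\ge\ell$, and use $G_V\le G$ otherwise. For $z\ne0$ we obtain
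$$G_V(0,z)\le\frac{Ce^{-\chi|z_1|}}{|z|\wedge\ell}.\tag{8}$$

For $z\in V\setminus\{0\}$, let $d_z$ be its distance from $\{0\}\cup(\mathbb Z^3\setminus V)$. We claim that
$$Q(z\in\Gamma)\le\frac{Cd_z^{\beta-2}}{|z|\wedge\ell}.\tag{9}$$
If $d_z\le10s_0$, this follows from $Q(z\in\Gamma)\le G_V(0,z)h(z)$.

Otherwise put $s=d_z/10$. By (8), $G_V(0,p)h(p')\le C/(|z|\wedge\ell)$ for $p,p'\in B(z,3s)$. If $z\in\Gamma$, let $\omega$ be the part of $\Gamma$ that ends at $z$ and starts at the last earlier vertex $x$ outside $B(z,s)$. Apply (2), weighting the final endpoint by $h$. Cut the connection from $0$ to $x$ at its last visit outside $B(z,2s)$. Cut the connection from $z$ at its first exit time $\sigma'$ from $B(z,s)$. This gives
$$Q(z\in\Gamma)\le\frac{C}{|z|\wedge\ell}\sum_\omega6^{-|\omega|}F(\omega)\operatorname{es}_\omega(x)\,P^z(S[1,\sigma']\cap\omega=\emptyset).$$
By Lawler's formula, $6^{-|\omega|}F(\omega)\operatorname{es}_\omega(x)$ is the probability that the infinite loop-erased walk from $z$ begins with the reversal of $\omega$. So (A3) proves (9).

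Summing (9) and using $\beta>1$,
$$E_Q|\Gamma|\le C\sum_{0<|z|\le\ell/2}|z|^{\beta-3}+Cm\ell\sum_{j=1}^{\ell}j^{\beta-2}\le Cm\ell^\beta.$$
Markov's inequality and the density bound now give
$$P\big(|\Gamma|\le Cm\ell^\beta,\ |S_\sigma|\ge2m\ell\big)\ge e^{-Cm}.$$
With conditional probability at least $c$, the walk never returns to $B(0,m\ell+1)$. In that case $\gamma$ and $\Gamma$ agree up to time $\tau_{m\ell}$. ∎

### Existence of the rate

The time at which $|\eta|$ first reaches $r$ is monotone in $r$. We can therefore fix $r_0\in(0,1/20)$ at which it is almost surely continuous. By (A1), with $N=R/r_0$, the variable $\tau_R/R^\beta$ converges in law as $R\to\infty$. Call its limit $\xi$, and put
$$\Lambda(u)=Ee^{-u^\beta\xi}=\lim_{\ell\to\infty}Ee^{-\tau_{u\ell}/\ell^\beta}.$$
Lemma 8 gives $\Lambda(m)\ge e^{-Cm}$. By (A2), $\Lambda(m)$ decays faster than every power of $m$.

For a large integer $m$, take $R=m\ell$, $\rho=\ell m^{-4}$ and $T=\ell^\beta$, with $\ell$ large. By (A2), $P(\tau_{200\rho}>T)\le Ce^{-cm^2}$. Combining (5) with Lemma 6 yields
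$$Ee^{-\tau_{k(m+1)\ell}/\ell^\beta}\le\Big[m^C\big(Ee^{-\tau_{m\ell}/\ell^\beta}+e^{-cm^2}\big)\Big]^k.\tag{10}$$
The two sides may use different values of $N$, because $Z$ does not depend on $N$.

Let $\ell\to\infty$ and then $k\to\infty$. Since $\Lambda$ is monotone,
$$\limsup_{u\to\infty}\frac{\log\Lambda(u)}u\le\frac{\log\big[m^C(\Lambda(m)+e^{-cm^2})\big]}{m+1}.$$
The right side is negative for large $m$. Because $\Lambda(m)\ge e^{-Cm}$, its lower limit as $m\to\infty$ is finite and equals $\liminf_u u^{-1}\log\Lambda(u)$. Hence $-\log\Lambda(u)\sim\vartheta u$ for some $\vartheta\in(0,\infty)$.

Define $\kappa=(\beta-1)(\vartheta/\beta)^q$. By (A5),
$$P(\xi\le u^{-\beta})=e^{-(\kappa+o(1))u^q}.\tag{11}$$

**Proposition 9.** Let $\varepsilon>0$, $u\ge u_0(\varepsilon)$ and $M\ge u^{4q}$. For all sufficiently large $R$, depending on $\varepsilon,u,M$, and with $\rho=R/M$ and $T=(R/u)^\beta$,
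$$M^{-C}e^{-(\kappa+\varepsilon)u^q}\le Z_T\le M^Ce^{-(\kappa-\varepsilon)u^q}.$$

*Proof.* Since $q>2$, we have $T/(u\rho^\beta)\ge M/u^2\ge u^{3q}$. Thus (A2) gives
$$P(\tau_{200\rho}>T/u)\le Ce^{-cu^{3q/2}}.\tag{12}$$
By (6) and Lemma 6, for every $N\ge20R$,
$$M^{-C}P(\tau_{R+8\rho}\le T)\le Z_T\le M^C\Big[P\big(\tau_R\le(1+1/u)T\big)+Ce^{-cu^{3q/2}}\Big].\tag{13}$$
Use $N=(R+8\rho)/r_0$ on the left and $N=R/r_0$ on the right. Let $R\to\infty$, and apply the portmanteau theorem and (11). ∎

**Proof of Theorem (c).** Take $M=u^{4q}$, so that $M^C=e^{o(u^q)}$. Insert Proposition 9 into (13), now with arbitrary $N\ge20R$. The factors $1+8/M$ in the radius and $1+1/u$ in the time change the parameter $u$ only by a factor $1+o(1)$, which is absorbed into $\varepsilon$. ∎

## 6. Proof of Theorem (a)

Write $\varphi(\delta)=\delta^{1/\beta}(\log(1/\delta))^{1/q}$. Fix $A>0$ and $\varepsilon\in(0,1/2)$. We first take $\delta$ small, depending on $A$ and $\varepsilon$, and then take $N=2^n$ large. Set
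$$T=\delta N^\beta,\quad R=A\varphi(\delta)N,\quad M=\delta^{-\varepsilon},\quad \rho=R/M,\quad r=RM,\quad\theta=r/N.$$
Proposition 9 gives
$$\delta^{\kappa A^q+C\varepsilon}\le Z_T\le\delta^{\kappa A^q-C\varepsilon}.\tag{14}$$

Let $\mathcal B$ be the family of balls $\overline B(o,r)$ with $o\in\lfloor r/10\rfloor\mathbb Z^3$ and $3r\le|o|\le N-3r$. Let $X$ be the number of these balls that $\gamma$ hits.

### Step 1: counting balls

We claim that
$$EX\le C\theta^{-\beta}(\log(1/\delta))^\beta\le\delta^{-1}.\tag{15}$$
Use bridges with parameters $R'=r/2$ and $\rho'=R'/M$, and put $T'=(R'/\log(1/\delta))^\beta$. By Lemma 4, whenever $\gamma$ hits a ball of $\mathcal B$, it contains such a bridge inside the doubled ball.

At most $\delta^{-C}$ labels are involved. By (4) and Proposition 9, the probability that any of these bridges has length at most $T'$ is at most $\delta^{-C}\exp(-c(\log(1/\delta))^q)$. Outside this event, bounded overlap of the doubled balls gives $XT'\le C|\gamma|$. Since always $X\le C\delta^{-3}$, (A2) proves (15).

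### Step 2: the upper bound

Let $i_*$ be the last time that $|\gamma|\le4\rho$, and let $j_*$ be the first time that $|\gamma|\ge N-3\rho$. Let $\mathcal E$ be the event that $\gamma[0,i_*]$ and $\gamma[j_*,|\gamma|]$ both have diameter at most $\varepsilon R/4$. Then
$$P(\mathcal E^c)\le C(\varepsilon M)^{-c}.$$
Indeed, failure for the first piece forces $S$ to return to $\overline B(0,4\rho)$ from distance $\varepsilon R/8$. Failure for the second forces $S$, after first coming within $3\rho$ of the sphere, to travel distance $\varepsilon R/8$ before leaving $D$. At each intervening dyadic scale, it leaves $D$ with conditional probability at least $c$.

Suppose that $\mathcal E$ holds and $\operatorname{osc}_{\eta_N}(\delta)>(1+\varepsilon)A\varphi(\delta)$. Restrict a time interval witnessing this to $[i_*,j_*]$. We obtain a subpath with at most $T$ steps and displacement at least $R+\varepsilon R/2-2\ge R+3\rho$. By Lemma 4, $\gamma$ therefore contains a bridge of length at most $T$, with label in $\mathcal L$, inside $\{3\rho\le|w|\le N-2\rho\}$.

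Each ball of radius $r$ accounts for at most $CM^8$ labels. We bound the probability of such a bridge according to the position of $z$.

- **Near the origin, $|z|\le4r$.** By (4), the contribution is at most $CM^8Z_T$.
- **Near the boundary, $|z|\ge N-4r$.** There are at most $CM^8(N/r)^2$ relevant labels. The Green function asymptotics give $G_D(0,p)\le Cr/N^2$ for $|p|\ge N-5r$. By (4), the contribution is again at most $CM^8Z_T$.
- **In the bulk.** The bridge lies in $B(o,r/2)$ for some ball of $\mathcal B$. By Lemma 7(ii), the contribution is at most $CM^8Z_T\,EX$.

The functional $\operatorname{osc}(\delta)$ is continuous in the uniform norm. Using (14) and (15), and letting $N\to\infty$, we get
$$P\big(\operatorname{osc}_\eta(\delta)>(1+\varepsilon)A\varphi(\delta)\big)\le\delta^{\kappa A^q-1-C\varepsilon}+C\varepsilon^{-c}\delta^{c\varepsilon}.$$
If $\kappa A^q>1$ and $\varepsilon$ is small, this is summable along $\delta_j=(1+\varepsilon)^{-j}$. Apply Borel–Cantelli, and interpolate using monotonicity of $\operatorname{osc}_\eta$ and $\varphi(\delta_j)/\varphi(\delta_{j+1})\to(1+\varepsilon)^{1/\beta}$. Letting $\varepsilon\downarrow0$ and $A\downarrow\kappa^{-1/q}$ gives
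$$\limsup_{\delta\downarrow0}\operatorname{osc}_\eta(\delta)/\varphi(\delta)\le\kappa^{-1/q}\quad\text{a.s.}$$

### Step 3: the lower bound

Call a subpath *fast* if it has at most $T$ steps and its endpoints are at least $R$ apart. Call $\mathsf B\in\mathcal B$ *good* if it is hit and its first and last vertices satisfy $|a-b|\ge1000R$. Let $Y$ be the number of good balls.

Let $\mathcal O_{\mathsf B}$ be the event that $\mathsf B$ is good and neither $\gamma^-$ nor $\gamma^+$ contains a fast subpath. This event is determined by $\gamma^-$ and $\gamma^+$. Let $\mathcal I_{\mathsf B}$ be the event that, in addition, $\gamma^0$ stays in the doubled ball and contains a fast subpath. Lemma 7(iii) gives
$$P(\mathcal I_{\mathsf B})\ge M^{-C}Z_T\,P(\mathcal O_{\mathsf B}).$$

If $\mathcal I_{\mathsf B}$ and $\mathcal I_{\mathsf B'}$ both occur, the fast subpath belonging to $\mathsf B'$ must meet the middle piece belonging to $\mathsf B$. The two doubled balls then intersect. Consequently, at most $C$ of the events $\mathcal I_{\mathsf B}$ occur simultaneously, and
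$$E[Y;\ \gamma\text{ has no fast subpath}]\le\sum_{\mathsf B}P(\mathcal O_{\mathsf B})\le M^C/Z_T.\tag{16}$$

It remains to find many good balls. Let $Y'$ count the balls that are not good but for which $B(o,r/2)$ is hit. By Lemma 7(i) and (15),
$$EY'\le CM^{-1}\theta^{-\beta}(\log(1/\delta))^\beta.\tag{17}$$

Put $n_\delta=\theta^{-\beta}M^{-1/4}$. Let $\mathcal G_\delta$ be the set of curves that contain at least $n_\delta$ points of $\{4\theta<|w|<1-4\theta\}$ with pairwise distances greater than $\theta$. This set is open in the uniform norm.

Almost surely, $\eta\in\mathcal G_\delta$ for all small $\delta$. Indeed, by (A4), some compact part of the trace in $\{0<|w|<1\}$ has Hausdorff dimension greater than $\beta-\varepsilon/4$. Its lower box dimension is at least as large. For all small $\theta$, it therefore contains at least $\theta^{-\beta+\varepsilon/4}\ge n_\delta$ such points.

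If $\eta_N\in\mathcal G_\delta$, then $\gamma$ hits the inner half of at least $n_\delta$ balls of $\mathcal B$, so $Y+Y'\ge n_\delta$. If also $\operatorname{osc}_{\eta_N}(\delta)<A\varphi(\delta)$, then $\gamma$ has no fast subpath. Apply Markov's inequality to (16) and (17), use (14) and $n_\delta\ge\delta^{-1+2\varepsilon}$, and let $N\to\infty$. Since the event in question is open,
$$P\big(\eta\in\mathcal G_\delta,\ \operatorname{osc}_\eta(\delta)<A\varphi(\delta)\big)\le\delta^{1-\kappa A^q-C\varepsilon}+\delta^{\varepsilon/2}.$$
If $\kappa A^q<1$ and $\varepsilon$ is small, this is summable along $\delta_j=(1+\varepsilon)^{-j}$. Borel–Cantelli and the same interpolation give
$$\liminf_{\delta\downarrow0}\operatorname{osc}_\eta(\delta)/\varphi(\delta)\ge\kappa^{-1/q}\quad\text{a.s.}$$
This proves (a). ∎

## 7. Proof of Theorem (b)

Write $\psi(t)=t^{1/\beta}(\log\log(1/t))^{1/q}$ and $\eta^*(t)=\max_{s\le t}|\eta(s)|$.

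**Upper bound.** Let $\kappa A^q>1$. By (c) and (A1), for small $\delta$,
$$P\big(\eta^*(\delta)>(1+\varepsilon)A\psi(\delta)\big)\le(\log(1/\delta))^{-(\kappa-\varepsilon)A^q}.$$
For small $\varepsilon$, this is summable along $\delta_j=(1+\varepsilon)^{-j}$. Borel–Cantelli and monotonicity show that the upper limit in (b) is at most $\kappa^{-1/q}$.

**Lower bound.** Let $\kappa A^q<1$, and choose $\varepsilon>0$ with $p=(1+\varepsilon)(\kappa+\varepsilon)A^q<1$. Put
$$\delta_j=e^{-j^{1+\varepsilon}},\qquad u_j=A\big((1+\varepsilon)\log j\big)^{1/q},$$
$$T_j=\delta_jN^\beta,\qquad R_j=A\psi(\delta_j)N,\qquad\rho_j=R_j/u_j^{4q}.$$
For large $j$ we have $R_{j+1}\le\rho_j$ and $20R_j\le N$.

The event $E_j=\{\tau_{R_j}-\tau_{200\rho_j}\le T_j\}$ is determined by $\gamma[0,\tau_{R_j}]$. Fix large $J<J'$. By Lemma 6 and Proposition 9, for all large $N$ and $J\le j\le J'$,
$$P(E_j\mid\gamma[0,\tau_{\rho_j}])\ge e^{-(\kappa+\varepsilon)u_j^q}=j^{-p}.$$
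Successive conditioning shows that none of these events occurs with probability at most $\prod_{j=J}^{J'}(1-j^{-p})$. Use (12) to control each $\tau_{200\rho_j}$, and let $N\to\infty$. We obtain
$$P\Big(\eta^*\big((1+1/u_j)\delta_j\big)<A\psi(\delta_j)\text{ for all }J\le j\le J'\Big)\le\prod_{j=J}^{J'}(1-j^{-p})+C\sum_{j\ge J}e^{-cu_j^{3q/2}}.$$
The product tends to $0$ as $J'\to\infty$. The series converges because $u_j^{3q/2}$ is a constant multiple of $(\log j)^{3/2}$.

Letting $J\to\infty$ shows that, almost surely, $\eta^*((1+1/u_j)\delta_j)\ge A\psi(\delta_j)$ for infinitely many $j$. Since $u_j\to\infty$, the upper limit in (b) is at least $A$. Let $A\uparrow\kappa^{-1/q}$. ∎

**Remark on the use of [HLS].** Convergence along non-dyadic $N$ is needed only to obtain a single constant $\kappa$ in Section 5. Without it, (10) for one large $m$, together with (A2) and Lemma 8, gives Proposition 9 with two constants $0<\kappa_-\le\kappa_+<\infty$. Sections 6 and 7 need only $N=2^n$, so they then give (a) and (b) up to deterministic constants.
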